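# A short proof of the representation formulas for the Anzellotti pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comi, Crasta, De Cicco and Malusa identified the density of the pairing between a bounded divergence-measure field and a $BV$ function in three ways: as a mean normal trace on level sets, as a limit of half-ball averages, and as a limit of cylindrical averages. We give a short proof of all three formulas under the original hypotheses. The trace formula follows by mollifying the field and applying Mazur's lemma. It needs no blow-up of the field, no product rule for traces and no coarea formula for the pairing. The other two formulas follow by choosing test functions in one rescaled integration by parts.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be open. Write $\mathcal H=\mathcal H^{N-1}$, and let $\omega$ be the volume of the unit ball of $\mathbb R^{N-1}$. Let $A\in\mathcal{DM}^\infty_{\rm loc}(\Omega)$, that is, $A$ is a locally bounded vector field and $\mu=\operatorname{div}A$ is a Radon measure. Put
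$$\Theta_A=\Big\{x:\ \limsup_{\rho\to0}\rho^{1-N}|\mu|(B_\rho(x))>0\Big\}.$$

Let $u\in BV_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ and $E_t=\{u>t\}$. As in [AFP], $S_u$ is the approximate discontinuity set, $J_u$ the jump set, $\tilde u$ the approximate limit and $u^*$ the precise representative. We write $Du=\nu_u|Du|$, and $D^du$, $D^ju$ for the diffuse and jump parts. The **pairing** is the distribution
$$(A,Du)=\operatorname{div}(uA)-u^*\mu .$$

**Traces.** Let $U\Subset\Omega$ be an open set of class $C^1$ with inner normal $\nu_U$. The normal trace $\tau_U$ of $A$ on $\partial U$ is defined by
$$\int_{\partial U}\tau_U\,\varphi\,d\mathcal H=-\int_UA\cdot\nabla\varphi\,dy-\int_U\varphi\,d\mu,\qquad\varphi\in C_c^\infty(\Omega).\tag{1}$$
An oriented countably $\mathcal H$-rectifiable set $(\Sigma,\nu_\Sigma)$ is, up to an $\mathcal H$-null set, a countable disjoint union of Borel **pieces** $P$. For each piece there are two such open sets $U,V$ with
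$$P\subset\partial U\cap\partial V,\qquad \nu_\Sigma=\nu_U=-\nu_V\ \text{ on }P.$$
On $P$ one sets
$$\operatorname{Tr}^i(A,\Sigma)=\tau_U,\qquad\operatorname{Tr}^e(A,\Sigma)=-\tau_V,\qquad\operatorname{Tr}^*=\tfrac12(\operatorname{Tr}^i+\operatorname{Tr}^e).$$
Lemma 2 will show that these functions exist and do not depend on the choices. We orient $J_u$ by $\nu_u$, and a reduced boundary $\partial^*E$ by its inner normal $\nu_E$.

**Averages.** For a unit vector $\nu$, let $C_{r,\rho}(x,\nu)$ be the cylinder with centre $x$, axis $\nu$, height $2r$ and radius $\rho$. With $\operatorname{sgn}0=0$, put
$$h_\rho(x,\nu)=\frac N{2\omega\rho^N}\int_{B_\rho(x)}\operatorname{sgn}\big((y-x)\cdot\nu\big)\,A(y)\cdot\frac{y-x}{|y-x|}\,dy,$$
$$[\![A\cdot\nu]\!](x)=\lim_{\rho\to0}\,\lim_{r\to0}\frac1{2r\omega\rho^{N-1}}\int_{C_{r,\rho}(x,\nu)}A(y)\cdot\nu\,dy .$$

**Theorem** ([CCDM, Theorems 3.12 and 4.10, Corollary 4.13]). *We have $(A,Du)=\theta|Du|$, where $\theta$ has the following properties.*

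**(a)** *$\theta=\operatorname{Tr}^*(A,J_u)$ holds $|D^ju|$-a.e., and*
$$\theta(x)=\operatorname{Tr}^*\big(A,\partial^*E_{\tilde u(x)}\big)(x)\qquad\text{for }|D^du|\text{-a.e. }x.\tag{2}$$

**(b)** *$\theta(x)=\lim_{\rho\to0}h_\rho(x,\nu_u(x))$ for $|Du|$-a.e. $x$. In particular, $\theta=\tilde A\cdot\nu_u$ holds $|Du|$-a.e. outside $S_A$.*

**(c)** *For $|Du|$-a.e. $x\notin\Theta_A$, the limit $[\![A\cdot\nu_u(x)]\!](x)$ exists and equals $\theta(x)$. In particular this holds $|D^du|$-a.e. If $\mathcal H(\Theta_A\cap J_u)=0$, it holds $|Du|$-a.e. in $\Omega$ and $\mathcal H$-a.e. on $J_u$.*

**(d)** *Let $\Omega$ be bounded, with $\mathcal H(\partial\Omega)<\infty$ and $\mathcal H(\partial\Omega\setminus\partial^*\Omega)=0$. Suppose that $A$ and $u$ are bounded, $|\mu|(\Omega)+|Du|(\Omega)<\infty$ and $\mathcal H(\Theta_A\cap J_u)=0$. Then*
$$\int_\Omega u^*\,d\mu+\int_\Omega[\![A\cdot\nu_u]\!]\,d|Du|=-\int_{\partial\Omega}u^i\operatorname{Tr}^i(\hat A,\partial\Omega)\,d\mathcal H,$$
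*where $\hat A$ is the zero extension of $A$ and $u^i$ is the inner trace of $u$.*

Formula (2) involves uncountably many traces, each defined only up to an $\mathcal H$-null set. It therefore presupposes a measurable choice of representatives. We prove it for *every* choice that makes its right side, including the domain of definition, $|D^du|$-measurable. Section 7 gives a canonical such choice and shows that the requirement is necessary.

## 2. Earlier work and what is new

The pairing is due to Anzellotti [An1] and, in this generality, to Chen and Frid [CF]. Anzellotti [An2] proved (c) when $\operatorname{div}A\in L^1$. Traces on rectifiable sets come from Ambrosio, Crippa and Maniglia [ACM], and the half-ball formula for traces from Šilhavý [Š]. The jump formula in (a) is due to Crasta and De Cicco [CD1].

The simplest proof of the full theorem that I know in the literature is the one in [CCDM]. The extension of (a) to nonlinear pairings in [CDM2, §§5–6] follows the same route. See also [CD2], and [G] for the underlying theory on manifolds. The table lists the inputs of that proof and their replacements here.

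| Part | Inputs in [CCDM] | Replacement |
|---|---|---|
| (a) | Locality of traces [ACM, Prop. 3.2]. The jump formula [CD1, Thm. 3.3], which rests on a product rule for traces proved by blow-up [CD1, Prop. 3.1]. The coarea formula for pairings [CD1, Thm. 4.2]. Equality of densities on level sets [CDM1, Prop. 5.2]. | One weak limit and Mazur's lemma |
| (b) | Šilhavý's theorem [Š, Thm. 4.4]. | Rescaling (1), with a cone as test function |
| (c) | Gauss–Green formulas on sets of finite perimeter. Comparison of the fluxes through a surface and its tangent plane [CCDM, Lemma 4.3]. Slicing and weak\* continuity of traces [ACM, Prop. 3.6, Thm. 3.7]. | The same rescaling, with a ramp as test function |

None of the results in the middle column is assumed below.

The new step is Proposition 3. It gives a single set of full $|Du|$-measure on which $\theta$ is the mean trace along *every* rectifiable set with normal $\nu_u$. The jump and diffuse formulas are two instances of it. The direct proof of (c) is a second simplification.

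The other ingredients are known, and are reproved here. Smooth approximation of the field goes back to [An1, CF]. Convergence statements like Lemmas 1 and 2 appear in [CD1, Prop. 4.15] and [CDM1, Prop. 4.11]. Lemma 4 is the usual blow-up of a normal trace; compare [ACM, Š] and [LS, §5]. For zero extensions as in Section 6, see [CP, CLT].

## 3. Standard tools

Statements (a)–(c) are local. Multiply $A$ and $u$ by a function in $C_c^\infty(\Omega)$ that equals $1$ on a given open set $\Omega'\Subset\Omega$. This changes none of the objects above inside $\Omega'$. So in Sections 3–5 we assume that **$\Omega=\mathbb R^N$ and that $A$ and $u$ have compact support**.

We use the following facts.

**(F1)** $|\mu|\ll\mathcal H$ [CF, Prop. 3.1]. This is already needed to define the pairing. Its short proof is recalled in Section 6.

**(F2)** *Structure of $BV$ functions* [AFP, Thms. 3.59, 3.77, 3.78, Cor. 3.80, Prop. 3.92].

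- Mollifications of $u$ by a radial kernel converge to $u^*$ $\mathcal H$-a.e.
- On an oriented rectifiable set $\Sigma$, the function $u$ has one-sided traces $u^i,u^e$. There $u^*=(u^i+u^e)/2$ $\mathcal H$-a.e., and $Du\llcorner\Sigma=(u^i-u^e)\nu_\Sigma\,\mathcal H\llcorner\Sigma$.
- $J_u$ is countably rectifiable, and $|D^ju|$ has the same null sets as $\mathcal H\llcorner J_u$. The measure $|D^du|$ vanishes on $S_u$ and on every $\mathcal H$-$\sigma$-finite set.
- If $E$ has finite perimeter, then $\partial^*E$ is countably rectifiable and $D\chi_E=\nu_E\,\mathcal H\llcorner\partial^*E$. At each point of $\partial^*E$, the set $E$ blows up to the half-space with inner normal $\nu_E$.

**(F3)** *The classical coarea formula* [AFP, Thm. 3.40]: $Du=\int D\chi_{E_t}\,dt$ and $|Du|=\int|D\chi_{E_t}|\,dt$. Hence a Borel set $B$ is $|Du|$-null if and only if $\mathcal H(B\cap\partial^*E_t)=0$ for a.e. $t$. Also $\nu_{E_t}=\nu_u$ $\mathcal H$-a.e. on $\partial^*E_t$ for a.e. $t$, because the two identities give $\int\!\int_{\partial^*E_t}(1-\nu_u\cdot\nu_{E_t})\,d\mathcal H\,dt=0$.

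**(F4)** *The density estimate* [AFP, Thm. 2.56]. If $\sigma\ge0$ is a Radon measure, $B$ is Borel and $\lambda>0$, then
$$\mathcal H\Big(\Big\{x\in B:\ \limsup_{\rho\to0}\frac{\sigma(B_\rho(x))}{\omega\rho^{N-1}}\ge\lambda\Big\}\Big)\le\frac{\sigma(B)}\lambda .$$

## 4. The trace formula

Let $\kappa_\varepsilon$ be a standard radial mollifier and put $A_\varepsilon=A*\kappa_\varepsilon$.

**Lemma 1.** *Let $v\in BV(\mathbb R^N)\cap L^\infty(\mathbb R^N)$. As $\varepsilon\to0$, the functions $A_\varepsilon\cdot\nu_v$ converge weakly in $L^2(|Dv|)$ to a function $\theta_v$, and $(A,Dv)=\theta_v|Dv|$.*

*Proof.* For $\varphi\in C_c^\infty(\mathbb R^N)$, integration by parts gives
$$\int\varphi\,A_\varepsilon\cdot\nu_v\,d|Dv|=-\int(v\varphi)*\kappa_\varepsilon\,d\mu-\int vA_\varepsilon\cdot\nabla\varphi\,dy .$$
By (F1) and (F2), $(v\varphi)*\kappa_\varepsilon\to v^*\varphi$ boundedly and $|\mu|$-a.e. So the right side tends to $\langle(A,Dv),\varphi\rangle$. Since $|A_\varepsilon\cdot\nu_v|\le\|A\|_\infty$ and test functions are dense in $L^2(|Dv|)$, both claims follow. ∎

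**Lemma 2.** *Let $P$ be a piece of an oriented rectifiable set $\Sigma$. Using (F1), write $\mu\llcorner P=j\,\mathcal H\llcorner P$. Then*
$$A_\varepsilon\cdot\nu_\Sigma\rightharpoonup\operatorname{Tr}^*(A,\Sigma)\quad\text{in }L^2(\mathcal H\llcorner P),$$
*and on $P$ we have $\operatorname{Tr}^i=\operatorname{Tr}^*+j/2$ and $\operatorname{Tr}^e=\operatorname{Tr}^*-j/2$.*

*Proof.* Since $\chi_U^*=\chi_U+\frac12\chi_{\partial U}$, the right side of (1) is the action on $\varphi$ of
$$(A,D\chi_U)+\tfrac12\,\mu\llcorner\partial U .$$
By Lemma 1 and (F1), $\tau_U$ therefore exists in $L^1(\mathcal H\llcorner\partial U)$, and $\tau_U=\theta_{\chi_U}+j/2$ on $P$. Likewise $\tau_V=\theta_{\chi_V}+j/2$ on $P$.

On $P$ we have $\nu_\Sigma=\nu_U=-\nu_V$. By Lemma 1, $A_\varepsilon\cdot\nu_\Sigma$ converges weakly there both to $\theta_{\chi_U}$ and to $-\theta_{\chi_V}$, so these two functions agree. Hence $\operatorname{Tr}^i=\theta_{\chi_U}+j/2$ and $\operatorname{Tr}^e=\theta_{\chi_U}-j/2$, and their mean is $\theta_{\chi_U}$. ∎

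Fix Borel representatives of $\theta=\theta_u$ and of the unit vector field $\nu_u$.

**Proposition 3.** *There is a Borel set $G$ with $|Du|(\mathbb R^N\setminus G)=0$ such that, for every oriented rectifiable set $\Sigma$ and either choice of sign,*
$$\theta=\pm\operatorname{Tr}^*(A,\Sigma)\qquad\mathcal H\text{-a.e. on }\{x\in\Sigma\cap G:\ \nu_u(x)=\pm\nu_\Sigma(x)\}.$$

*Proof.* Mazur's lemma says that a convex set has the same weak and norm closures. By Lemma 1, there is therefore a finite convex combination $F_n$ of fields $A_\varepsilon$ with $\varepsilon<1/n$ such that
$$\|F_n\cdot\nu_u-\theta\|_{L^2(|Du|)}\le2^{-n}.$$
The Borel set $G=\{x:F_n(x)\cdot\nu_u(x)\to\theta(x)\}$ then has full $|Du|$-measure.

Let $P$ be a piece of $\Sigma$. By Lemma 2, the convex combinations $F_n\cdot\nu_\Sigma$ converge weakly to $\operatorname{Tr}^*(A,\Sigma)$ in $L^2(\mathcal H\llcorner P)$. On $P\cap G\cap\{\nu_u=\pm\nu_\Sigma\}$ they also converge boundedly and pointwise to $\pm\theta$. The two limits agree $\mathcal H$-a.e. on that set. ∎

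**Proof of (a).** Taking $\Sigma=J_u$ gives the jump formula. Taking $\Sigma=\partial^*E_t$ and using (F3) gives, for a.e. $t$,
$$\nu_u=\nu_{E_t}\quad\text{and}\quad\theta=\operatorname{Tr}^*(A,\partial^*E_t)\qquad\mathcal H\text{-a.e. on }\partial^*E_t.\tag{3}$$

If $x\in\partial^*E_t\setminus S_u$, then $E_t$ has density $1/2$ at $x$, which forces $\tilde u(x)=t$. Let $W$ be the set of $x\notin S_u$ at which the right side of (2) is undefined or differs from $\theta(x)$. By (3), $\mathcal H(W\cap\partial^*E_t)=0$ for a.e. $t$. By (F3), every Borel subset of $W$ is $|Du|$-null. Since $W$ is $|D^du|$-measurable, $|D^du|(W)=0$. ∎

## 5. Half balls and cylinders

For a point $x$, write $A^\rho(z)=A(x+\rho z)$.

**Lemma 4.** *Consider the following property of a point $x$, a unit vector $\nu$ and a number $a$:*
$$\lim_{\rho\to0}\int\operatorname{sgn}(z\cdot\nu)\,A^\rho\cdot\nabla\varphi\,dz=-2a\int_{\nu^\perp}\varphi\,d\mathcal H\qquad\text{for all }\varphi\in\operatorname{Lip}_c(\mathbb R^N).\tag{4}$$

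*(i) On an oriented rectifiable set $\Sigma$, it holds for $\mathcal H$-a.e. $x$ with $\nu=\nu_\Sigma(x)$ and $a=\operatorname{Tr}^*(A,\Sigma)(x)$.*

*(ii) It holds for $|Du|$-a.e. $x$ with $\nu=\nu_u(x)$ and $a=\theta(x)$.*

*Proof.* (i) Work on a piece $P\subset\partial U\cap\partial V$. By mollification, (1) holds for Lipschitz test functions. Insert $\varphi((\cdot-x)/\rho)$, divide by $\rho^{N-1}$ and put $U_\rho=(U-x)/\rho$. This gives
$$\int_{U_\rho}A^\rho\cdot\nabla\varphi\,dz=-\int_{\partial U_\rho}\tau_U(x+\rho z)\,\varphi(z)\,d\mathcal H(z)-\rho^{1-N}\int_U\varphi\Big(\frac{y-x}\rho\Big)d\mu(y).$$

At $\mathcal H$-a.e. $x\in P$, the function $\tau_U$ has a Lebesgue point and $|\mu|(U\cap B_\rho(x))=o(\rho^{N-1})$. The latter is (F4) with $\sigma=|\mu|\llcorner U$ and $B=\partial U$. Since $\partial U$ is $C^1$, the sets $U_\rho$ converge locally in measure to $\{z\cdot\nu>0\}$, and $\mathcal H\llcorner\partial U_\rho\rightharpoonup\mathcal H\llcorner\nu^\perp$. As $A$ is bounded, at such a point
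$$\int_{\{z\cdot\nu>0\}}A^\rho\cdot\nabla\varphi\,dz\longrightarrow-\tau_U(x)\int_{\nu^\perp}\varphi\,d\mathcal H .$$
The same holds for $V$ and $\{z\cdot\nu<0\}$. Subtracting gives (4), because $\tau_U-\tau_V=2\operatorname{Tr}^*$.

(ii) By (i) and (3), the exceptional set meets a.e. $\partial^*E_t$ in an $\mathcal H$-null set. By (F3), it remains to see that this set is Borel. The integrals in (4) are continuous in $(x,\nu,\rho)$. Since $A$ is bounded, countably many $\varphi$ suffice: for each integer $k$, take a countable family dense for $\|\varphi\|_\infty+\|\nabla\varphi\|_{L^1}$ among the Lipschitz functions supported in $B_k(0)$. So the set is Borel. ∎

Now fix any $x,\nu,a$ satisfying (4). By Lemma 4(ii), it suffices to show that each kind of average converges to $a$, assuming $x\notin\Theta_A$ in the case of cylinders.

**Proof of (b).** Take $\varphi(z)=(1-|z|)^+$. Then $\nabla\varphi=-z/|z|$ on the unit ball and $\int_{\nu^\perp}\varphi\,d\mathcal H=\omega/N$. Thus (4) says exactly that $h_\rho(x,\nu)\to a$.

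If $x\notin S_A$, then $A^\rho\to\tilde A(x)$ in $L^1_{\rm loc}$. By the divergence theorem on the two half-spaces, the left side of (4) equals $-2\tilde A(x)\cdot\nu\int_{\nu^\perp}\varphi\,d\mathcal H$. Hence $a=\tilde A(x)\cdot\nu$. ∎

**Proof of (c).** Let $x\notin\Theta_A$, and choose coordinates $z=(z',z_N)$ with $\nu=e_N$. For $0<s<1$ and $\psi\in L^1(\mathbb R^{N-1})$, put
$$I_{s,\rho}(\psi)=\frac1{2s}\int_{\{|z_N|<s\}}\psi(z')\,A^\rho(z)\cdot\nu\,dz .$$
When $\psi$ is the indicator of the unit ball, $I_{s,\rho}(\psi)/\omega$ is the mean of $A\cdot\nu$ over $C_{s\rho,\rho}(x,\nu)$. So it is enough to prove
$$\lim_{\rho\to0}\,\lim_{s\to0}I_{s,\rho}(\psi)=a\int\psi\,dz'.\tag{5}$$
We have $|I_{s,\rho}(\psi)|\le\|A\|_\infty\|\psi\|_{L^1}$ for all $s$ and $\rho$. Hence both the existence of the inner limit and the identity (5) pass to $L^1$ limits in $\psi$. We may therefore assume $\psi\in C_c^\infty$.

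Choose $\varphi\in C_c^\infty(\mathbb R^N)$ with $\varphi(z)=\psi(z')$ for $|z_N|\le1$, and let
$$w_s(z)=\max\{-1,\min\{1,z_N/s\}\}.$$
Testing $\mu^\rho=\operatorname{div}A^\rho$ with the Lipschitz function $w_s\varphi$ gives
$$2I_{s,\rho}(\psi)=-\int w_s\,A^\rho\cdot\nabla\varphi\,dz-\int w_s\,\varphi\,d\mu^\rho .$$
As $s\to0$, $w_s\to\operatorname{sgn}z_N$ boundedly and everywhere. So the inner limit exists, and is obtained by replacing $w_s$ with $\operatorname{sgn}z_N$.

Now let $\rho\to0$. The first term tends to $2a\int\psi\,dz'$ by (4). The second tends to $0$, because $x\notin\Theta_A$ gives
$$|\mu^\rho|(B_R(0))=\rho^{1-N}|\mu|(B_{R\rho}(x))\to0\qquad\text{for every }R.$$
This proves (5).

Finally, $\Theta_A$ is $\mathcal H$-$\sigma$-finite by (F4). The remaining assertions of (c) follow from this and (F2). ∎

## 6. The Gauss–Green formula

Let $K$ be compact with $\mathcal H(K)<\infty$. For each $k$, cover $K$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in K$, $r_i<1/k$ and $\sum r_i^{N-1}\le C_N(\mathcal H(K)+1/k)$. The Lipschitz functions
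$$\zeta_k(y)=\max_i\,\min\big\{1,\,(2-|y-x_i|/r_i)^+\big\}$$
take values in $[0,1]$, equal $1$ near $K$ and converge pointwise to $\chi_K$. They satisfy $\int|\nabla\zeta_k|\,dy\le C_N'(\mathcal H(K)+1/k)$.

These cutoffs also prove (F1). If $K\subset\Omega$ and $\mathcal H(K)=0$, then $\mu(K)=-\lim_k\int A\cdot\nabla\zeta_k\,dy=0$. By inner regularity, $\mu$ vanishes on every $\mathcal H$-null Borel set.

**Proof of (d).** Take $K=\partial\Omega$ and $\eta_k=(1-\zeta_k)\chi_\Omega\in\operatorname{Lip}_c(\Omega)$. The measures
$$\operatorname{div}(\eta_kA)=\eta_k\mu+A\cdot\nabla\eta_k\,dy,\qquad D(\eta_ku)=\eta_kDu+u\nabla\eta_k\,dy$$
have uniformly bounded total variation on $\mathbb R^N$. Letting $k\to\infty$ shows that $\operatorname{div}\hat A$ is a finite measure and that the zero extension $\hat u$ lies in $BV(\mathbb R^N)$. So Section 4 applies to $\hat A$ and $\hat u$.

The measure
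$$m=\operatorname{div}(\hat u\hat A)=\hat u^*\operatorname{div}\hat A+(\hat A,D\hat u)$$
is the divergence of a field supported in the compact set $\overline\Omega$. Hence $m(\Omega)=-m(\partial\Omega)$. By (c), $m(\Omega)$ is the left side of the formula in (d).

At $\mathcal H$-a.e. point of $\partial\Omega$, the set $\Omega$ blows up to a half-space, so the outer trace of $\hat u$ is zero. By (F2), on $\partial\Omega$ we have $\hat u^*=u^i/2$ and $D\hat u=u^i\nu_\Omega\,\mathcal H$. Write $(\operatorname{div}\hat A)\llcorner\partial\Omega=j\,\mathcal H\llcorner\partial\Omega$. Proposition 3 and Lemma 2 give
$$m\llcorner\partial\Omega=u^i\Big(\frac j2+\operatorname{Tr}^*(\hat A,\partial\Omega)\Big)\mathcal H\llcorner\partial\Omega=u^i\operatorname{Tr}^i(\hat A,\partial\Omega)\,\mathcal H\llcorner\partial\Omega .$$
This proves (d). ∎

## 7. The representatives in formula (2)

**A canonical choice.** By Lemma 4(i) and the cone computation in the proof of (b), the function
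$$x\mapsto\limsup_{\rho\to0}h_\rho(x,\nu_{E_t}(x))$$
represents $\operatorname{Tr}^*(A,\partial^*E_t)$ whenever $E_t$ has locally finite perimeter. This does not use (2). We check that, with this choice, the right side of (2) is a Borel function on a Borel set.

For open $O\Subset\Omega$, the perimeter of $E_t$ in $O$ is a countable supremum of Borel functions $t\mapsto\int_{E_t}\operatorname{div}g\,dy$. So the levels of locally finite perimeter form a Borel set. On that set, $D\chi_{E_t}$ and $|D\chi_{E_t}|$ are Borel families of measures.

Their values on $B_r(x)$ are thus Borel in $(t,x)$. They are also left-continuous in $r$, so the limit defining $\partial^*E_t$ and $\nu_{E_t}$ can be taken over rational radii. Therefore $\{(t,x):x\in\partial^*E_t\}$ is Borel, and $\nu_{E_t}(x)$ is Borel on it. Since $\tilde u$ is Borel and $h_\rho(x,\nu)$ is continuous in $(\rho,x,\nu)$, the claim follows.

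**Measurability cannot be dropped.** Take $A=0$ and $u(x)=x_2$ in $\mathbb R^2$. Sierpiński [Si] constructed a non-measurable planar set that meets each line in at most two points. Its indicator represents the zero trace on every level line of $u$, but does not vanish Lebesgue-a.e. So (2) cannot hold for arbitrary representatives.

## References

[ACM] L. Ambrosio, G. Crippa, S. Maniglia, *Traces and fine properties of a BD class of vector fields and applications*, Ann. Fac. Sci. Toulouse Math. (6) 14 (2005), 527–561.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[An1] G. Anzellotti, *Pairings between measures and bounded functions and compensated compactness*, Ann. Mat. Pura Appl. (4) 135 (1983), 293–318.

[An2] G. Anzellotti, *Traces of bounded vector-fields and the divergence theorem*, unpublished preprint, 1983, as reported in [CCDM].

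[CCDM] G. E. Comi, G. Crasta, V. De Cicco, A. Malusa, *Representation formulas for pairings between divergence-measure fields and BV functions*, J. Funct. Anal. 286 (2024), 110192; arXiv:2208.10812.

[CD1] G. Crasta, V. De Cicco, *Anzellotti's pairing theory and the Gauss–Green theorem*, Adv. Math. 343 (2019), 935–970.

[CD2] G. Crasta, V. De Cicco, *On the variational nature of the Anzellotti pairing*, arXiv:2207.06469.

[CDM1] G. Crasta, V. De Cicco, A. Malusa, *Pairings between bounded divergence-measure vector fields and BV functions*, Adv. Calc. Var. 15 (2022), 787–810.

[CDM2] G. Crasta, V. De Cicco, A. Malusa, *On the divergence of the composition of irregular fields with BV functions*, arXiv:2604.14033.

[CF] G.-Q. Chen, H. Frid, *Divergence-measure fields and hyperbolic conservation laws*, Arch. Ration. Mech. Anal. 147 (1999), 89–118.

[CLT] G.-Q. Chen, Q. Li, M. Torres, *Traces and extensions of bounded divergence-measure fields on rough open sets*, arXiv:1811.00415.

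[CP] G. E. Comi, K. R. Payne, *On locally essentially bounded divergence measure fields and sets of locally finite perimeter*, Adv. Calc. Var. 13 (2020), 179–217.

[G] G. Gatti, *Divergence-measure fields, functions of bounded variation, and Anzellotti's pairing measure in continuous Riemannian manifolds*, arXiv:2612.04079.

[LS] G. P. Leonardi, G. Saracco, *Rigidity and trace properties of divergence-measure vector fields*, Adv. Calc. Var. 15 (2022), 133–149.

[Si] W. Sierpiński, *Sur un problème concernant les ensembles mesurables superficiellement*, Fund. Math. 1 (1920), 112–115.

[Š] M. Šilhavý, *Divergence measure fields and Cauchy's stress theorem*, Rend. Sem. Mat. Univ. Padova 113 (2005), 15–45.
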